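# Push-out iteration without regularity, and copies of $\ell_\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming that $\mathfrak c$ is regular, Avilés and Brech proved the existence and uniqueness of a Boolean algebra $\mathfrak B$ and a Banach space $\mathfrak X$ generalizing Parovičenko's algebra. We prove both theorems in ZFC and determine all cardinals, regular or singular, at which such objects exist. We then determine exactly when $\mathfrak X$ and $C(\operatorname{St}\mathfrak B)$ contain $\ell_\infty$. As consequences, every infinite-dimensional 1-separably injective space contains $\ell_\infty$ if and only if CH holds, and $C(K)$ contains $\ell_\infty$ for every infinite compact $F$-space $K$ if and only if $\mathcal P(\omega)$ is tightly $\sigma$-filtered.

## 1. Introduction

### Definitions

A *structure* is either a Boolean algebra with $0\ne1$ or a real Banach space. We treat the two cases simultaneously. Substructures are subalgebras or closed subspaces. Embeddings are injective homomorphisms or linear isometries.

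We write $\langle H\rangle$ for the substructure generated by $H$, and put $AB=\langle A\cup B\rangle$ and $O=\langle\emptyset\rangle$. The *size* of a structure is the least infinite $\mu$ such that it is generated by at most $\mu$ elements. Apart from trivial cases, this is its cardinality or its density.

Fix a regular uncountable cardinal $\tau$, and call a structure *small* if its size is less than $\tau$.

* An extension $A\subseteq B$ is a *$\tau$-posex* if $B$ is the push-out of $A$ and a small structure $S$ over a common substructure $R$.
* $M$ is *tightly $\tau$-filtered* if there is a continuous chain $(M_\alpha)_{\alpha\le\lambda}$ from $O$ to $M$ whose successor steps are $\tau$-posexes. For $\tau=\aleph_1$ we say *tightly $\sigma$-filtered*.
* $M$ is *$(\kappa,\tau)$-saturated* if, whenever $A$ has size less than $\kappa$ and $A\subseteq B$ is a $\tau$-posex, every embedding $A\to M$ extends to an embedding $B\to M$.

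A Banach space $X$ is *1-separably injective* if, for separable $Y\subseteq Z$, every operator $Y\to X$ extends to $Z$ with the same norm. It is *of universal disposition for separable spaces* if the same holds for isometric embeddings. It is *universally separably injective* if operators $Y\to X$ extend to $Z$ whenever $Y$ is separable and $Z\supseteq Y$ is arbitrary. "Contains" refers to isomorphic copies.

### Previous results

Avilés and Brech [AB] proved that, **if $\mathfrak c$ is regular**, there is a unique tightly $\sigma$-filtered, $(\mathfrak c,\aleph_1)$-saturated structure of size $\mathfrak c$ of each kind. They stated a version for other regular cardinals, and asked what happens when $\mathfrak c$ is singular [AB, Problem 1]. Rosický [R] extended the theorem to a class of locally presentable categories, for regular $\tau\le\kappa$ with $\kappa^{<\tau}=\kappa$. Regularity of $\mathfrak c$ is still assumed in the recent paper of Avilés and Rossetto [AR, Theorem 2.4].

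Under CH, every infinite-dimensional 1-separably injective space contains $\ell_\infty$; see [A2]. Rosenthal asked whether $C(K)$ must contain $\ell_\infty$ for an infinite compact $F$-space $K$; see [AB, Section 5]. Such spaces $C(K)$ are 1-separably injective. Building on Dow and Hart [DH], Avilés and Koszmider [AK] gave a counterexample **assuming that $\mathcal P(\omega)/\mathrm{fin}$ contains an $\omega_2$-chain**.

### New results

**Theorem A.** *Let $\tau$ be regular and uncountable, and let $\kappa\ge\tau$ be any cardinal. For both Boolean algebras and Banach spaces, a tightly $\tau$-filtered, $(\kappa,\tau)$-saturated structure $M$ of size $\kappa$ exists if and only if $\kappa^{<\tau}=\kappa$.*

*It is unique up to isomorphism, which means isometry for Banach spaces. Every isomorphism between small substructures of $M$ extends to an automorphism. Every tightly $\tau$-filtered structure of size at most $\kappa$ embeds into $M$.*

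Since $\mathfrak c^{\aleph_0}=\mathfrak c$, both main theorems of [AB] hold in ZFC. This solves their Problem 1. The new parts are existence at singular cardinals and necessity of the cardinal equation. The back-and-forth argument for uniqueness is that of [AB].

Let $\mathfrak B$ and $\mathfrak X$ be the structures for $(\kappa,\tau)=(\mathfrak c,\aleph_1)$, and let $\mathfrak K$ be the Stone space of $\mathfrak B$.

**Theorem B.** *Every subspace of $\mathfrak X$ of density at least $\aleph_2$ contains $\ell_1(\omega_2)$. In particular, $\mathfrak X$ contains none of $c_0(\omega_2)$, $\ell_2(\omega_2)$ and $C[0,\omega_2]$. Moreover, the following are equivalent.*

1. *CH holds.*
2. *$\mathfrak X$ contains $\ell_\infty$.*
3. *$\mathfrak X$ is universally separably injective.*
4. *Every infinite-dimensional 1-separably injective space contains $\ell_\infty$.*
5. *Every 1-separably injective space is universally separably injective.*
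6. *All spaces of density $\mathfrak c$ of universal disposition for separable spaces are linearly isomorphic.*

This answers Problems 2 and 4 of [AB] negatively, and answers Problem 3 for $\mathfrak X$.

**Theorem C.** *The following are equivalent.*

1. *$\mathcal P(\omega)$ is tightly $\sigma$-filtered.*
2. *$\mathfrak B\cong\mathcal P(\omega)/\mathrm{fin}$.*
3. *$C(\mathfrak K)$ is linearly isomorphic to $\ell_\infty/c_0$.*
4. *$C(\mathfrak K)$ contains $\ell_\infty$.*
5. *$C(K)$ contains $\ell_\infty$ for every infinite compact $F$-space $K$.*
6. *$C(K)$ is universally separably injective for every compact $F$-space $K$.*

*When these hold, the copies in (5) can be taken isometric and the extensions in (6) norm-preserving.*

The equivalence of (1) and (2) is known [AR, Section 2]. Their equivalence with the remaining conditions is new. It replaces the sufficient condition of [AK] by a necessary and sufficient one.

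Condition (1) implies $\mathfrak c\le\aleph_2$ and holds in the $\aleph_2$-Cohen model [G]. Thus Rosenthal's question has a negative answer whenever $\mathfrak c\ge\aleph_3$. In the $\aleph_2$-Cohen model it has a positive answer, although in that model $\mathfrak X$ is a 1-separably injective space without $\ell_\infty$.

## 2. Independence inside a filtration

Let $A,B,R$ be substructures of a structure, with $R\subseteq A\cap B$. Write $A\perp_R B$ if $AB$ is the push-out of $A$ and $B$ over $R$, in the category of Boolean homomorphisms or of linear contractions. By [AB, Sections 2.1 and 3.1], this means the following.

* For Boolean algebras: if $a\in A$, $b\in B$ and $a\wedge b=0$, then some $r\in R$ satisfies $a\le r$ and $r\wedge b=0$.
* For Banach spaces: $\|a+b\|=\inf_{r\in R}(\|a+r\|+\|b-r\|)$ for all $a\in A$ and $b\in B$.

We use four standard properties.

**(I1)** Any two extensions $A,B$ of $R$ can be amalgamated so that $A\perp_R B$. The structure $AB$ is then unique up to an isomorphism respecting $A$ and $B$.

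**(I2)** The relation is symmetric. If $A\perp_R B$ and $R\subseteq D\subseteq B$, then $A\perp_R D$.

**(I3)** If $A\perp_R B_i$ for all members of a nonempty chain $(B_i)$, then $A\perp_R\langle\bigcup_iB_i\rangle$.

**(I4)** If $R\subseteq A$ and $R\subseteq D\subseteq B$, then
$$A\perp_R B\iff A\perp_R D\ \text{ and }\ AD\perp_D B.$$

Property (I1) is the existence and uniqueness of push-outs of embeddings. Properties (I2) and (I3) follow from the explicit descriptions. Property (I4) is (I2) together with the pasting law for push-out squares.

Fix a tight $\tau$-filtration $(M_\alpha)_{\alpha\le\lambda}$ of $M$, and small structures $R_\alpha\subseteq S_\alpha$ with
$$M_{\alpha+1}=S_\alpha M_\alpha,\qquad S_\alpha\perp_{R_\alpha}M_\alpha .$$
Following [G, AB], put $E(\Gamma)=\langle\bigcup_{\alpha\in\Gamma}S_\alpha\rangle$ for $\Gamma\subseteq\lambda$. Thus $E(\alpha)=M_\alpha$. Every element of $E(\Gamma)$ lies in $E(\Gamma_0)$ for some countable $\Gamma_0\subseteq\Gamma$. We may therefore choose $d(\alpha)\subseteq\alpha$ with $|d(\alpha)|<\tau$ and $R_\alpha\subseteq E(d(\alpha))$.

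Call $\Gamma$ *closed* if $d(\alpha)\subseteq\Gamma$ for all $\alpha\in\Gamma$. Initial segments of $\lambda$ are closed, as are unions and intersections of closed sets. For every cardinal $\mu\ge\tau$:

* every subset of $M$ of cardinality less than $\mu$ lies in $E(\Gamma)$ for a closed $\Gamma$ with $|\Gamma|<\mu$;
* if $|\Gamma|<\mu$, then $E(\Gamma)$ has size less than $\mu$.

For $\mu=\tau$, close under $d$ in $\omega$ steps and use that $\tau$ is regular and uncountable. For $\mu>\tau$, take unions and use that $\nu\cdot\tau<\mu$ for cardinals $\nu<\mu$. Regularity of $\mu$ is not needed.

**Lemma 1.** *Let $\Gamma$ and $\Delta$ be closed.*

(a) *If $\alpha\in\lambda\setminus\Gamma$ and $R_\alpha\subseteq E(\Gamma\cap\alpha)$, then $S_\alpha\perp_{R_\alpha}E(\Gamma)$.*

(b) *$E(\Gamma)\perp_{E(\Gamma\cap\Delta)}E(\Delta)$.*

For Boolean algebras and $\tau=\aleph_1$, part (b) appears in [AK, Section 3]. In (a), the set $\Gamma$ may contain ordinals above $\alpha$. This is what will replace regularity.

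*Proof.* (a) We prove $S_\alpha\perp_{R_\alpha}E(\Gamma\cap\xi)$ by induction on $\xi\in[\alpha+1,\lambda]$. The first case follows from (I2), since $E(\Gamma\cap(\alpha+1))\subseteq M_\alpha$. Limit steps follow from (I3).

In passing from $\xi$ to $\xi+1$, we may assume $\xi\in\Gamma$. Put $D=E(\Gamma\cap\xi)$. Then
$$R_\xi\subseteq D\subseteq S_\alpha D\subseteq M_\xi.$$
By (I2), $S_\xi\perp_{R_\xi}S_\alpha D$. By (I4), $S_\xi D\perp_D S_\alpha D$. Combining this with the induction hypothesis $S_\alpha\perp_{R_\alpha}D$, (I4) gives $S_\alpha\perp_{R_\alpha}S_\xi D$, as required.

(b) Put $D_\xi=E((\Gamma\cap\Delta)\cup(\Delta\cap\xi))$. We prove $E(\Gamma)\perp_{D_0}D_\xi$ by induction on $\xi\le\lambda$. Only the step from $\xi$ to $\xi+1$ with $\xi\in\Delta\setminus\Gamma$ needs an argument.

Apply (a) to the closed set $\Gamma\cup(\Delta\cap\xi)$ to obtain $S_\xi\perp_{R_\xi}E(\Gamma)D_\xi$. Since $R_\xi\subseteq D_\xi$, (I4) gives $D_{\xi+1}\perp_{D_\xi}E(\Gamma)D_\xi$. The induction hypothesis and (I4) now give $E(\Gamma)\perp_{D_0}D_{\xi+1}$. ∎

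**Lemma 2.** *If $\Gamma,\Delta$ are closed, $|\Delta|<\tau$, and $P$ is a substructure of $E(\Delta)$, then $E(\Gamma\cup\Delta)$ is a $\tau$-posex of $E(\Gamma)P$.*

*Proof.* Put $R=E(\Gamma\cap\Delta)P$. Lemma 1(b) and (I4) give $E(\Gamma)P\perp_R E(\Delta)$, and $E(\Delta)$ is small. ∎

## 3. Proof of Theorem A

A union of fewer than $\kappa$ sets, each of cardinality less than $\tau$, has cardinality less than $\kappa$. This follows from regularity if $\kappa=\tau$, and is immediate if $\kappa>\tau$. We use it in each recursion of length $\kappa$ below.

### Existence

Suppose $\kappa^{<\tau}=\kappa$. A structure of size at most $\kappa$ has at most $\kappa^{\aleph_0}=\kappa$ elements, and hence at most $\kappa$ small substructures. A small $R$ has at most $2^\mu\le\kappa$ extensions of any given size $\mu<\tau$, up to isomorphism over $R$.

We build a filtration whose length is the ordinal product $\kappa\cdot\tau$. It consists of $\tau$ blocks, each of length $\kappa$. At the start of block $i<\tau$ we have a structure $N_i=M_{\kappa\cdot i}$ of size at most $\kappa$. List all pairs $R\subseteq S$ of small structures with $R\subseteq N_i$, up to isomorphism over $R$, as
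$$(R_\alpha,S_\alpha),\qquad \kappa\cdot i\le\alpha<\kappa\cdot(i+1),$$
**with each pair repeated $\kappa$ times**. Let $M_{\alpha+1}$ be the push-out of $M_\alpha$ and $S_\alpha$ over $R_\alpha$, and identify $S_\alpha$ with its copy there. At limits take unions, completed in the Banach case.

The resulting $M$ is tightly $\tau$-filtered and has size at most $\kappa$. Since $\tau$ is regular and uncountable, every small substructure of $M$ lies in some $N_i$.

Let $A\subseteq M$ have size less than $\kappa$, and let $B=SA$ be an abstract extension with $S$ small and $S\perp_R A$. Choose $i$ with $R\subseteq N_i$. Then choose a closed $\Gamma$ such that
$$|\Gamma|<\kappa,\qquad A\subseteq E(\Gamma),\qquad R\subseteq E(\Gamma\cap(\kappa\cdot i)).$$
The pair $(R,S)$ occurs $\kappa$ times in block $i$, so it occurs there at some $\alpha\notin\Gamma$. By Lemma 1(a), $S_\alpha\perp_R E(\Gamma)$, and hence $S_\alpha\perp_R A$. By (I1), $B$ is isomorphic over $A$ to $S_\alpha A\subseteq M$. Thus $M$ is $(\kappa,\tau)$-saturated.

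If $M$ had size less than $\kappa$, a proper $\tau$-posex of $M$ would embed into $M$ by a map fixing $M$ pointwise. This is impossible, so $M$ has size $\kappa$.

### Uniqueness and homogeneity

Let $M,M'$ both be as in the theorem. Use primes for the filtration data of $M'$.

**Claim.** *Let $\Gamma,\Gamma'$ be closed sets of cardinality less than $\kappa$, let $P\subseteq M$ and $P'\subseteq M'$ be small, and let $g:E(\Gamma)P\to E'(\Gamma')P'$ be an isomorphism. Given $x\in M$ and $x'\in M'$, there are closed $\Delta,\Delta'$ of cardinality less than $\tau$, with $x\in E(\Delta)$ and $x'\in E'(\Delta')$, such that $g$ extends to an isomorphism*
$$E(\Gamma\cup\Delta)\to E'(\Gamma'\cup\Delta').$$

*Proof.* Starting with $P,P',g$, we construct increasing sequences of small structures $P_n,P'_n$ and of isomorphisms $g_n:E(\Gamma)P_n\to E'(\Gamma')P_n'$.

For even $n$, choose a closed $\Delta_n$ with $|\Delta_n|<\tau$ and $P_n\cup\{x\}\subseteq E(\Delta_n)$. Put $P_{n+1}=E(\Delta_n)$. By Lemma 2 and saturation of $M'$, the map $g_n$ extends to an embedding $g_{n+1}$ of $E(\Gamma)P_{n+1}$ into $M'$. Its range is $E'(\Gamma')P'_{n+1}$, where $P'_{n+1}=\langle P'_n\cup g_{n+1}[P_{n+1}]\rangle$.

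For odd $n$, do the same with $g_n^{-1}$ and $x'$, obtaining $\Delta'_n$. Put $\Delta=\bigcup_n\Delta_{2n}$ and $\Delta'=\bigcup_n\Delta'_{2n+1}$. The union of the $g_n$, extended by continuity in the Banach case, is as required. ∎

Start with $\Gamma=\Gamma'=\emptyset$ and any isomorphism between small substructures, for example $O\to O$. Apply the claim $\kappa$ times along generating families of $M$ and $M'$, taking unions at limits. Before stage $\kappa$, all the closed sets have cardinality less than $\kappa$. The result is an isomorphism $M\to M'$ extending the initial one.

### Universality

Let $N$ be tightly $\tau$-filtered of size at most $\kappa$. For its filtration, form a continuous chain $(\Gamma_\xi)_{\xi\le\kappa}$ of closed sets, starting with $\emptyset$. At step $\xi$, add a closed set of cardinality less than $\tau$ that captures the $\xi$-th generator of $N$. By Lemma 2 and saturation, the structures $E(\Gamma_\xi)$ can be embedded into $M$ successively and coherently. This embeds $N$.

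### Necessity

Let $M$ be tightly $\tau$-filtered and $(\kappa,\tau)$-saturated, of size $\kappa$. Using saturation, construct a continuous chain of closed sets $(\Gamma_i)_{i<\kappa}$ and elements $x_i\in E(\Gamma_{i+1})$ such that
$$\Gamma_0=\emptyset,\qquad |\Gamma_{i+1}\setminus\Gamma_i|<\tau,\qquad \langle x_i\rangle\perp_O E(\Gamma_i).$$
Here $x_i\ne0,1$ in the Boolean case and $\|x_i\|=1$ in the Banach case. The $x_i$ are then free generators of a subalgebra, or are isometrically equivalent to the basis of $\ell_1(\kappa)$.

In the Boolean case let $Y=M\setminus\{0\}$. In the Banach case let $Y$ be a dense subset of the unit sphere of cardinality $\kappa$. For $y\in Y$ define, respectively,
$$D(y)=\{i:y\wedge x_i=0\},\qquad D(y)=\{i:\|y+x_i\|<3/2\}.$$

*First, $|D(y)|<\tau$.* Take a closed $\Delta$ with $|\Delta|<\tau$ and $y\in E(\Delta)$. For all but fewer than $\tau$ indices $i$, the set $\Delta$ misses $\Gamma_{i+1}\setminus\Gamma_i$. For such $i$, Lemma 1(b) gives
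$$E(\Gamma_{i+1})\perp_{E(\Gamma_i)}E(\Gamma_i\cup\Delta).$$
By (I2) and (I4), $\langle x_i\rangle\perp_O E(\Gamma_i\cup\Delta)$. Hence $y\wedge x_i\neq0$, respectively $\|y+x_i\|=2$.

*Second, if $J_0\subseteq J\subseteq\kappa$ and $|J|<\tau$, then $D(y)\cap J=J_0$ for some $y\in Y$.* Let $F=\langle x_j:j\in J\rangle$. Let $u$ be the homomorphism $F\to\{0,1\}$, or the functional of norm at most one, with $u(x_j)=0$ for $j\in J_0$ and $u(x_j)=1$ for $j\in J\setminus J_0$. The map $a\mapsto(a,u(a))$ embeds $F$ into the small structure $F\times\{0,1\}$, respectively $F\oplus_\infty\mathbb R$.

Every extension between small structures is a $\tau$-posex, so this extension embeds into $M$ over $F$. Take for $y$ the image of $(0,1)$. In the Banach case, $\|y+x_j\|$ is $1$ for $j\in J_0$ and $2$ for $j\in J\setminus J_0$, so we may replace $y$ by a member of $Y$ within distance $1/4$.

The second assertion gives $2^\mu\le\kappa$ for all $\mu<\tau$. It also shows that every member of $[\kappa]^{<\tau}$ is contained in some $D(y)$. Therefore
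$$\kappa^{<\tau}=|[\kappa]^{<\tau}|\le\sum_{y\in Y}2^{|D(y)|}\le\kappa .$$
This completes the proof of Theorem A. ∎

From now on, $\tau=\aleph_1$.

## 4. Proof of Theorem B

**Proposition 3.** *Let $(x_\xi)_{\xi<\omega_2}$ be a bounded family in a tightly $\sigma$-filtered Banach space $X$, with $\|x_\xi-x_\eta\|\ge\delta>0$ for $\xi\ne\eta$. Then a subfamily of cardinality $\aleph_2$ is equivalent to the basis of $\ell_1(\omega_2)$.*

*Proof.* Choose countable closed sets $\Gamma_\xi$ with $x_\xi\in E(\Gamma_\xi)$. There are a countable $\Delta$ and a set $I\subseteq\omega_2$ of cardinality $\aleph_2$ such that $\Gamma_\xi\cap\Gamma_\eta\subseteq\Delta$ for distinct $\xi,\eta\in I$.

We recall the proof of this weak $\Delta$-system lemma, which is also used in [AK]. Identify $\bigcup_\xi\Gamma_\xi$ with a subset of $\omega_2$. Pressing down on ordinals of cofinality $\omega_1$ gives $\zeta<\omega_2$ with $\Gamma_\xi\cap\xi\subseteq\zeta$ for $\aleph_2$ many $\xi$. The set $\zeta$ is the union of a nondecreasing $\omega_1$-sequence of countable sets. One of these, $\Delta$, contains $\Gamma_\xi\cap\xi$ for $\aleph_2$ many $\xi$. Thin out these indices so that $\Gamma_\xi\subseteq\eta$ whenever $\xi<\eta$.

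Enlarge $\Delta$ to a countable closed set and add it to each $\Gamma_\xi$. Now $\Gamma_\xi\cap\Gamma_\eta=\Delta$ for distinct $\xi,\eta\in I$. Let $R=E(\Delta)$, and let $q:X\to X/R$ be the quotient map. Since $R$ is separable and the family is $\delta$-separated, $\|qx_\xi\|<\delta/3$ for only countably many $\xi$. Remove these from $I$.

If $A\perp_R B$, then for $a\in A$, $b\in B$ and $r'\in R$,
$$\|a+b+r'\|=\inf_{r\in R}\big(\|a+r'+r\|+\|b-r\|\big)\ge\|qa\|+\|qb\|.$$
Thus $\|q(a+b)\|=\|qa\|+\|qb\|$. By Lemma 1(b), this applies to $A=E(\Gamma_{\xi_1}\cup\dots\cup\Gamma_{\xi_{n-1}})$ and $B=E(\Gamma_{\xi_n})$, for distinct $\xi_1,\dots,\xi_n\in I$. Induction on $n$ gives
$$\Big\|\sum_k t_kx_{\xi_k}\Big\|\ge\sum_k|t_k|\,\|qx_{\xi_k}\|\ge\frac\delta3\sum_k|t_k|.$$
The upper estimate follows from boundedness. ∎

By Riesz's lemma, every subspace of density at least $\aleph_2$ contains a family as in Proposition 3. This proves the first assertion of Theorem B. The examples follow because $c_0(\omega_2)$ and $\ell_2(\omega_2)$ do not contain $\ell_1$, while $C[0,\omega_2]$ contains $c_0(\omega_2)$.

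**(2)⇒(1).** For $t\in\mathbb R$, let $u_t\in\ell_\infty(\mathbb Q)$ be the indicator function of $\mathbb Q\cap(-\infty,t)$. These vectors are bounded and 1-separated, and
$$\Big\|\sum_{k=1}^{2n}(-1)^ku_{t_k}\Big\|=1\qquad(t_1<\dots<t_{2n}).$$
So no infinite subfamily is equivalent to an $\ell_1$-basis. If $\mathfrak c\ge\aleph_2$, Proposition 3 rules out an isomorphic embedding of $\ell_\infty$ into $\mathfrak X$.

**The remaining implications.** By saturation, $\mathfrak X$ is of universal disposition for separable spaces. It is therefore 1-separably injective, by the following standard argument. Let $Y\subseteq Z$ be separable, let $T:Y\to\mathfrak X$ be a contraction, and put $R=\overline{T[Y]}$. Then $R$ embeds isometrically into the separable space
$$S=(Z\oplus_1R)/\{(y,-Ty):y\in Y\}.$$
Embed $S$ into $\mathfrak X$ over $R$. The composition $Z\to S\to\mathfrak X$ is a contraction extending $T$.

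We use two known facts; see [A2] and [AK, Introduction].

* **(F1)** Under CH, every 1-separably injective space is universally separably injective. This is due to Lindenstrauss.
* **(F2)** Every infinite-dimensional universally separably injective space contains $\ell_\infty$.

They give (1)⇒(5)⇒(4)⇒(2) and (5)⇒(3)⇒(2).

The implication (1)⇒(6) is Kubiś's theorem [K]. Finally, some space of density $\mathfrak c$ and of universal disposition for separable spaces contains $\ell_\infty$ [A1]. One obtains such a space by starting the construction of Section 3 with $M_0=\ell_\infty$. Hence (6)⇒(2). ∎

## 5. Proof of Theorem C

A Boolean algebra $A$ has the *weak Freese–Nation property* (WFN) if there are countable sets $f(a)\subseteq A$, for $a\in A$, such that whenever $a\le b$, some $c\in f(a)\cap f(b)$ satisfies $a\le c\le b$. We use the following known results.

* **(F3)** $\mathcal P(\omega)$ is tightly $\sigma$-filtered if and only if it has WFN and $\mathfrak c\le\aleph_2$ [G, Corollary 5.5]. In that case $\mathfrak B\cong\mathcal P(\omega)/\mathrm{fin}$ [AR, Proposition 2.6].
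* **(F4)** If $K$ is a compact $F$-space, then $C(K)$ has *countable interpolation*: whenever $f_n\le g_m$ for all $n,m<\omega$, some $h$ satisfies $f_n\le h\le g_m$ for all $n,m$. Also, $C(K)$ is 1-separably injective. The Stone space of a Boolean algebra with countable interpolation is an $F$-space. See [S, A2].

The algebra $\mathfrak B$ has countable interpolation. Indeed, the two given sequences lie in a countable subalgebra $R$. An interpolant exists in the completion of $R$, hence in a countable extension of $R$, and hence in $\mathfrak B$. Thus $\mathfrak K$ is an infinite $F$-space.

It follows that (5)⇒(4), and (F2) gives (6)⇒(4). By (F3), (1)⇒(2). The implications (2)⇒(3)⇒(4) are immediate. It remains to prove (4)⇒(1), and that (1) implies (5) and (6).

### 5.1. The implication (4)⇒(1)

We first extract Boolean information from an isomorphic embedding. The passage to almost isometric behaviour is a distortion argument of the kind used by Partington [P].

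**Lemma 4.** *Let $B$ be a Boolean algebra with Stone space $K$, and suppose that $C(K)$ contains $\ell_\infty$. Then there are a map $\varphi:\mathcal P(\omega)\to B$ and a homomorphism $\pi:B\to\mathcal P(\omega)$ such that, for all $a,b,c\subseteq\omega$, not necessarily distinct,*
$$a\subseteq\pi(\varphi(a)),\qquad a\cap b\cap c=\emptyset\ \Longrightarrow\ \varphi(a)\wedge\varphi(b)\wedge\varphi(c)=0.$$

*Proof.* Let $T:\ell_\infty\to C(K)$ be an isomorphic embedding. For infinite $N\subseteq\omega$, let $m(N)$ be the norm of $T$ on the vectors supported by $N$. Then $m=\inf_Nm(N)>0$. Fix $N$ with $\frac9{10}m(N)<m$, and partition it into infinite sets $N_n$. Choose $v_n$ of norm at most one supported by $N_n$, and $t_n\in K$, with
$$Tv_n(t_n)>\tfrac9{10}m(N).$$
Define $Ux=T(\sum_nx_nv_n)/m(N)$ for $x\in\ell_\infty$, where the sum is pointwise. Then $\|U\|\le1$ and $Ue_n(t_n)>9/10$. For $n\in a$ we have $\|2e_n-1_a\|=1$, so
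$$U1_a(t_n)\ge2Ue_n(t_n)-1>4/5.$$

Choose a clopen set $\varphi(a)$ with
$$\{U1_a\ge4/5\}\subseteq\varphi(a)\subseteq\{U1_a>2/3\},$$
and put $\pi(w)=\{n:t_n\in w\}$ for clopen $w$. Then $a\subseteq\pi(\varphi(a))$. If $a\cap b\cap c=\emptyset$, then $\|U1_a+U1_b+U1_c\|\le2$. Hence no point lies in all three of $\varphi(a),\varphi(b),\varphi(c)$. ∎

Assume (4), and take $\varphi,\pi$ as in Lemma 4 for $B=\mathfrak B$. By (F3), it suffices to prove that $\mathcal P(\omega)$ has WFN and that $\mathfrak c\le\aleph_2$.

**$\mathcal P(\omega)$ has WFN.** For $a\subseteq\omega$, choose a countable closed $\Gamma_a$ with $\varphi(a),\varphi(\omega\setminus a)\in E(\Gamma_a)$. Put $f(a)=\pi[E(\Gamma_a)]$.

If $a\subseteq b$, then $\varphi(a)\wedge\varphi(\omega\setminus b)=0$. Lemma 1(b) gives $r\in E(\Gamma_a\cap\Gamma_b)$ with $\varphi(a)\le r$ and $r\wedge\varphi(\omega\setminus b)=0$. Then $\pi(r)\in f(a)\cap f(b)$ and $a\subseteq\pi(r)\subseteq b$.

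**The continuum is at most $\aleph_2$.** This argument is inspired by Geschke's proof that complete algebras of cardinality above $\aleph_2$ are not tightly $\sigma$-filtered [G]. We cannot apply that theorem directly, because $\varphi$ need not be a homomorphism.

Suppose $\mathfrak c\ge\aleph_3$. Let $|I|=\aleph_3$, and let $\mathcal R$ be the complete Boolean algebra of regular open subsets of $\mathbb R^I$. Finite meets in $\mathcal R$ are intersections, and a join is the interior of the closure of the union.

By the Hewitt–Marczewski–Pondiczery theorem, $\mathbb R^I$ has a dense sequence $(z_n)$. Choose an ultrafilter $\mathcal U_n$ of $\mathcal R$ containing all regular open neighbourhoods of $z_n$. Then $e(V)=\{n:V\in\mathcal U_n\}$ defines an embedding $e:\mathcal R\to\mathcal P(\omega)$. By Sikorski's extension theorem, there is a homomorphism $\rho:\mathcal P(\omega)\to\mathcal R$ with $\rho e=\mathrm{id}$.

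Put $h=\rho\pi:\mathfrak B\to\mathcal R$. For distinct $i,j\in I$, put
$$L_{ij}=\{x\in\mathbb R^I:x_i<x_j\},\qquad p_{ij}=\varphi(e(L_{ij})).$$
By Lemma 4, for distinct $i,j,k$,
$$h(p_{ij})\supseteq L_{ij},\qquad p_{ik}\wedge p_{kj}\wedge p_{ji}=0. \tag{5.1}$$

Say that a subset of $\mathbb R^I$ *ignores* $k$ if membership in it is unaffected by changing coordinate $k$. Every member of $\mathcal R$ ignores all but countably many coordinates. Indeed, by the countable chain condition, it is the interior of the closure of a countable union of basic open sets.

*Step 1: choosing two coordinates.* Fix $J\subseteq I$ of cardinality $\aleph_1$. For each $i\in I\setminus J$, choose a closed $\Gamma_i$ with $|\Gamma_i|\le\aleph_1$ such that $p_{ik},p_{ki}\in E(\Gamma_i)$ for all $k\in J$. Choose $F(i)\subseteq I$ with $|F(i)|\le\aleph_1$ such that every member of $h[E(\Gamma_i)]$ ignores every coordinate outside $F(i)$.

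Take $I_0\subseteq I\setminus J$ of cardinality $\aleph_2$. Pick
$$j\in I\setminus\Big(J\cup I_0\cup\bigcup_{i'\in I_0}F(i')\Big),\qquad\text{and then}\qquad i\in I_0\setminus F(j).$$
Thus $i\ne j$, $j\notin F(i)$ and $i\notin F(j)$.

*Step 2: interpolation.* Take a countable closed $\Delta$ with $p_{ji}\in E(\Delta)$. By (5.1) and Lemma 1(b), for each $k\in J$ there is $w_k\in E(\Delta\cap(\Gamma_i\cup\Gamma_j))$ with
$$p_{ik}\wedge p_{kj}\le w_k,\qquad w_k\wedge p_{ji}=0.$$
This algebra is countable, so a single element $w$ equals $w_k$ for uncountably many $k$. The set $W=h(w)$ ignores one of these $k$, and it contains $L_{ik}\cap L_{kj}$. Any point of $L_{ij}$ can be moved into this intersection by changing coordinate $k$. Together with (5.1), this gives
$$L_{ij}\subseteq W,\qquad W\cap L_{ji}=\emptyset. \tag{5.2}$$

Write $w=\bigvee_{l=1}^n(u_l\wedge v_l)$ with $u_l\in E(\Gamma_i)$ and $v_l\in E(\Gamma_j)$. Put $U_l=h(u_l)$ and $V_l=h(v_l)$. Then $U_l$ ignores $j$, $V_l$ ignores $i$, and $\bigcup_l(U_l\cap V_l)$ is a dense open subset of $W$.

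*Step 3: the contradiction.* Write points of $\mathbb R^I$ as $(z,x_i,x_j)$, with $z\in G_{-1}:=\mathbb R^{I\setminus\{i,j\}}$. We proceed recursively for $m=0,\dots,n$. The nonempty open set
$$G_{m-1}\times(2m,2m+1)\times(2m+1,2m+2)$$
lies in $L_{ij}$, so it meets some $U_{l(m)}\cap V_{l(m)}$. Choose a nonempty open $G_m\subseteq G_{m-1}$ and reals $s_m\in(2m,2m+1)$, $t_m\in(2m+1,2m+2)$ such that
$$G_m\times\{s_m\}\times\{t_m\}\subseteq U_{l(m)}\cap V_{l(m)}.$$

There are $m<m'$ with $l(m)=l(m')=l$. Take $z\in G_n$. The point $(z,s_{m'},t_m)$ lies in $U_l$, because $U_l$ ignores $j$. It lies in $V_l$, because $V_l$ ignores $i$. So it belongs to $W$. But $t_m<s_{m'}$, so it also belongs to $L_{ji}$, contradicting (5.2).

This proves (4)⇒(1).

### 5.2. Condition (1) implies (5) and (6)

Fix a nonempty compact $F$-space $K$. Since $K$ may be connected, we extend positive measures instead of Boolean homomorphisms. A *measure* on a Boolean algebra $A$ will mean a finitely additive map $A\to C(K)$. Measures are ordered pointwise.

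**Lemma 5.** *If $D$ is a countable Boolean algebra, then the measures on $D$ have countable interpolation.*

*Proof.* Let $\alpha_n\le\beta_m$ be measures on $D$, for $n,m<\omega$. For nonzero $r\in D$, let $L(r)$ be the set of sums $\sum_k\alpha_{n_k}(r_k)$, where $(r_k)$ is a finite partition of $r$ and the $n_k$ are arbitrary. Define $U(r)$ likewise from the $\beta_m$. These sets are countable.

Inequalities between sets will mean inequalities between all their members. Common refinement of partitions gives $L(r)\le U(r)$. If $r$ is the disjoint join of nonzero $s$ and $t$, then
$$L(s)+L(t)\subseteq L(r),\qquad U(s)+U(t)\subseteq U(r).$$

Write $D$ as the union of a finite or infinite sequence of finite subalgebras, starting with $\{0,1\}$, each obtained from the preceding one by splitting one atom. We define $\nu$ on these algebras so that $L(r)\le\nu(r)\le U(r)$ for every current atom $r$. Choose $\nu(1)$ by (F4).

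Suppose an atom $r$ splits into $s$ and $t$. The preceding relations give
$$L(s)\cup\big(\nu(r)-U(t)\big)\ \le\ U(s)\cup\big(\nu(r)-L(t)\big).$$
Choose $\nu(s)$ between these two countable sets, and put $\nu(t)=\nu(r)-\nu(s)$. The required inequalities hold for both new atoms.

Summing over atoms shows that the resulting measure satisfies $\alpha_n\le\nu\le\beta_m$ for all $n,m$. ∎

We need an elementary extension rule. Let $\nu$ be a positive measure on $D$, and let $a$ belong to a larger algebra. Suppose that $\eta$ is a measure on $D$ with $0\le\eta\le\nu$, such that $\eta(r)=0$ whenever $r\wedge a=0$, and $\eta(r)=\nu(r)$ whenever $r\le a$. Then
$$(r\wedge a)\vee(s\wedge\neg a)\longmapsto\eta(r)+(\nu-\eta)(s)\qquad(r,s\in D) \tag{5.3}$$
is a positive measure on $\langle D\cup\{a\}\rangle$ extending $\nu$. It is well defined because $\eta(r)$ depends only on $r\wedge a$, and $(\nu-\eta)(s)$ depends only on $s\wedge\neg a$.

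**Lemma 6.** *If $|A|\le\aleph_1$ and $B$ is an $\aleph_1$-posex of $A$, then every positive measure $\mu$ on $A$ extends to a positive measure on $B$.*

*Proof.* Write $B=SA$ with $S$ countable and $S\perp_R A$. Adjoin the elements of $S$ one at a time. By (I4), $AR'\perp_{R'}S$ whenever $R\subseteq R'\subseteq S$. It therefore suffices to treat $B=\langle A\cup\{b\}\rangle$, where there are an increasing sequence $(p_n)$ and a decreasing sequence $(q_n)$ in $A$ such that:

* $p_n\le b\le q_n$ for all $n$;
* every element of $A$ below $b$ is below some $p_n$;
* every element of $A$ disjoint from $b$ is disjoint from some $q_n$.

Write $\mu_c(r)=\mu(r\wedge c)$ for $c\in A$. By the extension rule, applied to $\mu$ and $b$, it suffices to find a measure $\nu$ on $A$ with
$$\mu_{p_n}\le\nu\le\mu_{q_n}\qquad\text{for all }n. \tag{5.4}$$

Such a measure exists on $\{0,1\}$ by (F4). Suppose $\nu$ satisfies (5.4) on a countable subalgebra $D\subseteq A$, and let $a\in A$. On $D$ we have
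$$\{\mu_{a\wedge p_n},\ \nu-\mu_{\neg a\wedge q_n}\}\ \le\ \{\mu_{a\wedge q_n},\ \nu-\mu_{\neg a\wedge p_n}\}.$$
Two of these four inequalities follow from $p_n\le q_n$, and the other two are (5.4). The measures on the left increase with $n$, and those on the right decrease. Lemma 5 therefore gives a measure $\eta$ on $D$ such that, for all $n$,
$$\mu_{a\wedge p_n}\le\eta\le\mu_{a\wedge q_n},\qquad \mu_{\neg a\wedge p_n}\le\nu-\eta\le\mu_{\neg a\wedge q_n}.$$

These inequalities imply the hypotheses of the extension rule, so (5.3) extends $\nu$ to $\langle D\cup\{a\}\rangle$. Evaluating the first pair of inequalities at $r$, the second at $s$, and adding, shows that the extension satisfies (5.4).

Now enumerate $A$ in order type at most $\omega_1$. Adjoin its elements successively, taking unions at limits. The domain is countable at every stage before $\omega_1$, so the recursion defines $\nu$ on all of $A$. ∎

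**Lemma 7.** *If $\mathcal P(\omega)$ is tightly $\sigma$-filtered, then every positive measure on a countable subalgebra $R\subseteq\mathcal P(\omega)$ extends to a positive measure on $\mathcal P(\omega)$.*

*Proof.* Choose a countable closed $\Gamma_0$ with $R\subseteq E(\Gamma_0)$. Extend it to a continuous chain $(\Gamma_\xi)_{\xi\le\mathfrak c}$ with $E(\Gamma_{\mathfrak c})=\mathcal P(\omega)$, adding a countable closed set at each step. Since $\mathfrak c\le\aleph_2$ by (F3), we have $|E(\Gamma_\xi)|\le\aleph_1$ for all $\xi<\mathfrak c$.

The extension $R\subseteq E(\Gamma_0)$ is an $\aleph_1$-posex, and so are the successor steps, by Lemma 2. Apply Lemma 6 at each step and take unions at limits. ∎

Assume (1). A positive measure $\mu$ on $\mathcal P(\omega)$ with $\mu(\omega)=1$ defines an operator $T_\mu:\ell_\infty\to C(K)$ of norm one, by $T_\mu1_a=\mu(a)$.

*Proof of (5).* If $K$ is infinite, choose disjointly supported $f_n\in C(K)$ and points $t_n\in K$ with $0\le f_n\le1$ and $f_n(t_n)=1$. For finite $a\subseteq\omega$, put
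$$\mu(a)=\sum_{n\in a}f_n,\qquad \mu(\omega\setminus a)=1-\mu(a).$$
Extend this positive measure to $\mathcal P(\omega)$ by Lemma 7. Since $\mu(\{n\})(t_n)=1$ and $\mu(\omega\setminus\{n\})(t_n)=0$, positivity gives $(T_\mu x)(t_n)=x_n$ for all $x\in\ell_\infty$. Thus $T_\mu$ is an isometric embedding.

*Proof of (6).* Let $Y\subseteq Z$ with $Y$ separable, and let $T:Y\to C(K)$ be a contraction. Let $Q$ be the dual ball of $Y$ with the weak\* topology, a metrizable compact space. Using a dense sequence in $Q$, identify
$$Y\subseteq C(Q)\subseteq\ell_\infty$$
isometrically, with the second inclusion unital. Composition with the continuous map $K\to Q$, $t\mapsto T^*\delta_t$, gives a unital contraction $C(Q)\to C(K)$ extending $T$.

Since $C(Q)$ is separable, it lies in $V=\overline{\operatorname{span}}\{1_a:a\in R\}$ for some countable subalgebra $R\subseteq\mathcal P(\omega)$. By 1-separable injectivity of $C(K)$, our operator extends to a unital contraction $T':V\to C(K)$. For $a\in R$ we have $\|1-2T'1_a\|\le1$, so $a\mapsto T'1_a$ is a positive measure on $R$.

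Extend it by Lemma 7 to a positive measure $\mu$ on $\mathcal P(\omega)$. Then $T_\mu$ extends $T'$. By the Hahn–Banach theorem, the inclusion $Y\to\ell_\infty$ extends to a contraction $Z\to\ell_\infty$. Its composition with $T_\mu$ is a contraction $Z\to C(K)$ extending $T$.

This completes the proof of Theorem C. ∎

## References

[AB] A. Avilés and C. Brech, *A Boolean algebra and a Banach space obtained by push-out iteration*, Topology Appl. 158 (2011), 1534–1550.

[A1] A. Avilés, F. Cabello Sánchez, J. M. F. Castillo, M. González and Y. Moreno, *Banach spaces of universal disposition*, J. Funct. Anal. 261 (2011); arXiv:1103.6065.

[A2] A. Avilés, F. Cabello Sánchez, J. M. F. Castillo, M. González and Y. Moreno, *Separably Injective Banach Spaces*, Lecture Notes in Math. 2132, Springer, 2016.

[AK] A. Avilés and P. Koszmider, *A 1-separably injective space that does not contain $\ell_\infty$*, Bull. London Math. Soc. 50 (2018); arXiv:1609.02685.

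[AR] A. Avilés and M. Rossetto, *Tight $\sigma$-filtrations and the BFPP of $C(\omega^\ast)$*, arXiv:2610.16672 (2026).

[DH] A. Dow and K. P. Hart, *Applications of another characterization of $\beta\mathbb N\setminus\mathbb N$*, Topology Appl. 122 (2002), 105–133.

[G] S. Geschke, *On tightly $\kappa$-filtered Boolean algebras*, Algebra Universalis 47 (2002), 69–93.

[K] W. Kubiś, *Fraïssé sequences: category-theoretic approach to universal homogeneous structures*, Ann. Pure Appl. Logic 165 (2014); arXiv:0711.1683.

[P] J. R. Partington, *Subspaces of certain Banach sequence spaces*, Bull. London Math. Soc. 13 (1981), 162–166.

[R] J. Rosický, *On the uniqueness of cellular injectives*, arXiv:1702.08684.

[S] G. L. Seever, *Measures on $F$-spaces*, Trans. Amer. Math. Soc. 133 (1968), 267–280.
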